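\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\sumv}{sum}
\DeclareMathOperator{\wgt}{wgt}
\newcommand{\problem}{SMEF}

\title{\bf Minimizing subsidies for envy-freeness:\\simpler proofs and stronger bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Envy in the allocation of indivisible items can be removed by paying subsidies to the agents. Caragiannis and Ioannidis proved two theorems on finding an allocation that needs the least total subsidy. For a constant number of agents, the problem has a fully polynomial additive approximation scheme. In general, it is NP-hard to approximate within $3\cdot 10^{-4}$ times the sum of all valuations.

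We give short, self-contained proofs of both theorems. The analysis of the approximation scheme comes down to one telescoping sum. The hardness proof uses no earlier inapproximability result: we create the gap by adding agents who value nothing to an instance of {\sc 3-Partition}. Both proofs also give better bounds. In particular, with $n$ agents, the constant $3\cdot 10^{-4}$ becomes $n^{1-\gamma}$ for any fixed $\gamma>0$, which nearly matches the trivial guarantee of $n-1$.
\end{abstract}

\section{Introduction}
When indivisible items are shared among agents, some envy is often unavoidable. It disappears if an outside party pays suitable subsidies, and that party would naturally like to pay as little as possible. \citet{CI21} named the resulting optimization problem \problem\ (Subsidy Minimization for Envy-Freeness). Since it is NP-hard even to decide whether the optimum is zero, they studied additive approximations.

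Consider $n$ agents with additive valuations for $m$ items. Let $\max v$ and $\sumv v$ be the maximum and the sum, over the agents, of the value for the whole set of items. The main result of \citet{CI21} separates the case of few agents from the general one, and has two parts (their Theorems 5 and 6).
\begin{itemize}
\item For constant $n$, \problem\ can be approximated within $\epsilon\max v$ in time $\bigO((m/\epsilon)^{n^2+2})$.
\item For general $n$, approximating \problem\ within $3\cdot10^{-4}\sumv v$ is NP-hard.
\end{itemize}
In this paper, we give simpler proofs of both parts.

The algorithm rounds the valuations and applies dynamic programming. The difficulty is that the bundles found in this way may have to be redistributed before any subsidies can remove envy. The original analysis follows the cycles of this redistribution, simulates each edge of one envy graph by a walk in another, and then concatenates and shortcuts the walks. We instead let the optimal payments move together with the bundles. Then a redistribution that increases social welfare can only decrease the sum, over the agents, of their largest envy. This sum bounds the extra payment that any one agent needs.

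The larger simplification is in the hardness proof. The original starts from a PCP-based gap theorem for bounded three-dimensional matching \citep{CC06}, and preserves the gap through a gadget whose analysis takes four claims, each with several cases. We need no gap to start from. An agent who values no item must be paid as much as anyone else, so many such agents turn one unit of unavoidable subsidy into a large total while adding nothing to $\sumv v$. This gives hardness within $n^{1-\gamma}\sumv v$ for every fixed $\gamma>0$. \citet{CI21} asked where the best guarantee lies between their constant and the trivial value $n-1$; our bound answers this up to a factor of $n^{\gamma}$.

\subsection{Related work}
The model is due to \citet{HS19}, who expressed subsidies as path weights in a weighted version of the envy graph of \citet{LMMS04}. The outline of our algorithm (round, keep one representative per class, redistribute) is that of \citet{CI21}, who adapted the classical scheme for {\sc Knapsack}. Our contribution to that part is the analysis.

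Our Lemma~\ref{lem:repair} has close predecessors. For allocations without initial payments, \citet{BDN+20} and \citet{NSV21} show that bounded envy leads to bounded subsidies after a redistribution. \citet[Lemma~3]{KMS+24} prove a sharp bound of this kind for arbitrary weight matrices, by a longer argument through an auxiliary matrix. The bound we need could also be deduced from theirs by adding the payments to the weights; we prove it directly. Moving payments with bundles appears, for exact envy-freeness, in the work of \citet{BKNS22}. \citet{DS26} obtain a related stability property of prices from a formula in terms of maximum-weight matchings.

Encoding number partitioning by agents with identical valuations is folklore; \citet{A21} uses the hardness of envy-freeness for such agents to rule out multiplicative approximations of minimum payments. In house allocation, where every agent gets exactly one item, \citet{CLS+24} use many copies of an agent to magnify a small subsidy in an NP-hardness proof, and \citet{DLWZ26} use the fact that agents who get no value must match the subsidies of others. We are not aware of an earlier use of such padding for the additive inapproximability of \problem.

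\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:alg} and~\ref{sec:hardness} prove the positive and the negative result, respectively, and can be read independently. Section~\ref{sec:open} has some final comments. The only result we use without proof is the strong NP-hardness of {\sc 3-Partition}.

\section{Preliminaries}\label{sec:prelim}
An instance has a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$ has value $v_i(g)\geq 0$ for item $g$ and value $v_i(B)=\sum_{g\in B}v_i(g)$ for a bundle $B\subseteq M$. Thus, $\sumv v=\sum_i v_i(M)$ and $\max v=\max_i v_i(M)$. An {\em allocation} $X=(X_1,\dots,X_n)$ partitions $M$ into possibly empty bundles, one per agent. Its {\em social welfare} is $\SW(X)=\sum_i v_i(X_i)$. A {\em redistribution} of $X$ is an allocation obtained by permuting its bundles.

A {\em payment vector} is a vector $\pi\in\mathbb{R}^n_{\geq0}$. For $\eta\geq 0$, the pair $(X,\pi)$ is {\em $\eta$-envy-free} if
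\[
v_i(X_j)+\pi_j\leq v_i(X_i)+\pi_i+\eta\qquad\text{for all } i,j\in N,
\]
and {\em envy-free} if this holds with $\eta=0$. In the latter case, $X$ is {\em envy-freeable} with total subsidy $\sum_i\pi_i$. We write $\chi$ for the least total subsidy of an envy-free pair. To approximate \problem\ within $\Delta$ is to compute an allocation that is envy-freeable with total subsidy at most $\chi+\Delta$.

The {\em envy graph} of $X$ is the complete directed graph on $N$ with edge weights $\wgt_X(i,j)=v_i(X_j)-v_i(X_i)$. Let $\ell_i(X)$ be the maximum weight of a simple path that starts at $i$. The path with no edges is allowed, so $\ell_i(X)\geq0$. We recall a standard fact together with its proof.

\begin{lemma}[\citealp{HS19}]\label{lem:hs}
If $X$ has maximum social welfare among its redistributions, then $(X,\ell(X))$ is envy-free.
\end{lemma}

\begin{proof}
No cycle has positive weight, since passing the bundles around it would increase the social welfare. Hence no walk from $i$ weighs more than $\ell_i(X)$. Taking the edge $(i,j)$ followed by a heaviest path from $j$ gives $\wgt_X(i,j)+\ell_j(X)\leq\ell_i(X)$, as required.
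\end{proof}

\section{An approximation algorithm}\label{sec:alg}
The algorithm keeps one allocation for each rounded envy graph. Let $\epsilon\in(0,1]$ be the accuracy, and assume that $\max v>0$, since otherwise every allocation is envy-free. Set
\[
\delta=\frac{\epsilon\max v}{2mn^2}\qquad\text{and}\qquad \tilde v_i(B)=\sum_{g\in B}\lfloor v_i(g)/\delta\rfloor .
\]
The {\em signature} of an allocation $X$ of some of the items is the vector of the $n(n-1)$ integers $\tilde v_i(X_j)-\tilde v_i(X_i)$, for $i\neq j$. With $M=\{g_1,\dots,g_m\}$, the algorithm works as follows.
\begin{enumerate}
\item Let the list $L_0$ consist of the allocation in which all bundles are empty.
\item For $t=1,\dots,m$, extend every member of $L_{t-1}$ by item $g_t$ in each of the $n$ possible ways. Form $L_t$ by keeping one extension for each signature that occurs.
\item For every member of $L_m$, find a redistribution $X$ of maximum social welfare. Among the resulting pairs $(X,\ell(X))$, output one with the least total subsidy.
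\end{enumerate}
The output is envy-free by Lemma~\ref{lem:hs}. The next lemma controls the effect of the redistribution.

\begin{lemma}\label{lem:repair}
Let $(A,\pi)$ be $\eta$-envy-free, and let $X$ be a redistribution of $A$ with $\SW(X)\geq\SW(A)$. Then $\sum_i\ell_i(X)\leq\sum_i\pi_i+n^2\eta$.
\end{lemma}

\begin{proof}
Move each payment with its bundle, and let $p_i$ be the payment that accompanies $X_i$. The best utility that agent $i$ sees on offer is unchanged:
\[
u_i:=\max_j\,\bigl(v_i(A_j)+\pi_j\bigr)=\max_j\,\bigl(v_i(X_j)+p_j\bigr).
\]
Let $r_i=u_i-v_i(X_i)-p_i\geq0$ be her largest envy after the move. The total payment is the same and the social welfare has not decreased, so
\[
\sum_i r_i\leq\sum_i\bigl(u_i-v_i(A_i)-\pi_i\bigr)\leq n\eta .
\]
Since $v_i(X_j)+p_j\leq u_i$, every edge satisfies $\wgt_X(i,j)\leq r_i+p_i-p_j$. Add these inequalities along a simple path from $i$ to $k$. The payments telescope and each $r_j$ appears at most once, so the path weighs at most $n\eta+p_i-p_k$. Hence $\ell_i(X)\leq n\eta+p_i$, and the lemma follows by summing over $i$.
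\end{proof}

\begin{lemma}\label{lem:guarantee}
The output of the algorithm has total subsidy at most $\chi+\epsilon\max v$.
\end{lemma}

\begin{proof}
Giving $g_t$ to agent $k$ adds to the signature a vector that depends only on $t$ and $k$. So, by induction on $t$, every allocation of $g_1,\dots,g_t$ has the same signature as some member of $L_t$. Let $(O,\pi)$ be an envy-free pair with total subsidy $\chi$, and let $A\in L_m$ have the signature of $O$.

As $0\leq v_i(B)-\delta\tilde v_i(B)\leq m\delta$ for every bundle $B$, each edge weight of an envy graph is within $m\delta$ of $\delta$ times the corresponding entry of the signature. Therefore
\[
\wgt_A(i,j)\leq\wgt_O(i,j)+2m\delta\leq\pi_i-\pi_j+2m\delta,
\]
that is, $(A,\pi)$ is $2m\delta$-envy-free. By Lemma~\ref{lem:repair}, the pair that step 3 obtains from $A$ has total subsidy at most $\chi+2mn^2\delta=\chi+\epsilon\max v$.
\end{proof}

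It remains to count operations when $n$ is constant. The entries of a signature have absolute value at most $\max v/\delta=2mn^2/\epsilon$, so there are $\bigO((m/\epsilon)^{n^2-n})$ signatures. We store each list in an array indexed by signatures. A member is represented by a pointer to the allocation it extends, the recipient of the last item, and the $n\times n$ matrices of true and rounded bundle values. Each extension then takes constant time. So does the treatment of each member in step 3, even by trying all permutations and simple paths. The output bundles are recovered by following $m$ pointers. We have proved the following.

\begin{theorem}\label{thm:upper}
For a constant number $n$ of agents and any $\epsilon\in(0,1]$, the algorithm approximates \problem\ within $\epsilon\max v$. Its running time is $\bigO(m\,(m/\epsilon)^{n^2-n})$, and in particular $\bigO((m/\epsilon)^{n^2+2})$.
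\end{theorem}

\section{Hardness of approximating \problem}\label{sec:hardness}
We now let the number $n$ of agents grow with the input.

\begin{theorem}\label{thm:hardness}
For every constant $\gamma\in(0,1]$, it is NP-hard to approximate \problem\ within $n^{1-\gamma}\sumv v$. It is NP-hard even to distinguish instances with $\chi=0$ from instances with $\chi>n^{1-\gamma}\sumv v$.
\end{theorem}

The choice $\gamma=1$ already gives hardness within $\sumv v$, and hence within $3\cdot10^{-4}\sumv v$.

We reduce from {\sc 3-Partition}. Its input consists of positive integers $b$ and $a_1,\dots,a_{3k}$ with $\sum_j a_j=kb$ and $b/4<a_j<b/2$ for all $j$. A {\em solution} is a partition of the $3k$ numbers into $k$ groups, each of sum $b$; such groups are necessarily triples. Deciding whether a solution exists is NP-hard even when the numbers are written in unary \citep[problem SP15]{GJ79}.

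\subsection{The reduction}
Let $S=(k+1)^2b$ and $n=(2S)^{\lceil1/\gamma\rceil}$. The instance of \problem\ consists of
\begin{itemize}
\item items $g_0,g_1,\dots,g_{3k}$,
\item $k+1$ {\em active} agents, who all have value $b$ for $g_0$ and value $a_j$ for $g_j$, $j\geq1$, and
\item $n-k-1$ {\em passive} agents, who have value $0$ for every item.
\end{itemize}
The construction takes polynomial time, because $b$ is given in unary and $\gamma$ is constant. Each active agent has total value $(k+1)b$, so $\sumv v=S$. From $n^\gamma\geq2S$ and $n\geq 2S>2k$, we get
\begin{equation}\label{eq:gap}
n^{1-\gamma}S\leq n/2<n-k .
\end{equation}

\subsection{Lower bound on subsidies}
\begin{claim}\label{claim:lower}
Let $(X,\pi)$ be envy-free. Then either $k$ of the bundles of $X$ form a solution of the {\sc 3-Partition} instance, or some active agent and all passive agents are paid at least $1$ each.
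\end{claim}

\begin{proof}
Suppose that every active agent gets value at least $b$. The items are worth $(k+1)b$ in total, so the active agents hold all of them and get exactly $b$ each. One of their bundles is then $\{g_0\}$, and the other $k$ form a solution.

Otherwise, some active agent $i$ gets value at most $b-1$. She does not envy the owner of $g_0$, so $\pi_i\geq1$. No passive agent $j$ envies $i$, so $\pi_j\geq\pi_i\geq1$.
\end{proof}

In the second case, the total subsidy is at least $n-k$. Hence, if there is no solution, (\ref{eq:gap}) gives $\chi>n^{1-\gamma}\sumv v$.

\subsection{Upper bound on minimum subsidies}
If there is a solution, give its $k$ groups to $k$ active agents and $g_0$ to the remaining one. Every active agent values each non-empty bundle at $b$, and the passive agents are indifferent among all bundles. Thus $\chi=0$.

On such an instance, an approximation within $n^{1-\gamma}\sumv v$ is envy-freeable with total subsidy less than $n-k$. By Claim~\ref{claim:lower}, its bundles include a solution. Inspecting the output of an approximation algorithm therefore decides {\sc 3-Partition}. This completes the proof of Theorem~\ref{thm:hardness}.\qed

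\subsection{Adapting the proof for the case $\chi>0$}
The reduction of \citet{CI21} also allows the optimum of the yes-instances to be any prescribed positive number. This is not needed for the theorem, but our reduction allows it too. By scaling, it suffices to obtain an optimum of $1$.

Let $\alpha=1/(n-k-2)$. Add an item $h$, and turn two passive agents into {\em rivals}, who have value $\alpha$ for $h$ and $0$ for all other items. Nobody else values $h$. In any envy-free pair, a rival who does not get $h$ is paid at least $\alpha$, and hence so are the $n-k-3$ passive agents. Thus $\chi\geq1$. If there is a solution, extend the allocation above by giving $h$ to one rival, and pay $\alpha$ to the other rival and to each passive agent. This is envy-free, so $\chi=1$.

If there is no solution, the proof of Claim~\ref{claim:lower}, with $h$ ignored, gives $\chi\geq n-k-2$. Since $b\geq3$, we have $n\geq6(k+1)^2>4(k+3)$ and $\sumv v=S+2\alpha\leq3S/2$. Together with (\ref{eq:gap}), these give $\chi>1+3n/4\geq1+n^{1-\gamma}\sumv v$.

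\section{Concluding remarks}\label{sec:open}
Our proofs also cover two variants mentioned by \citet{CI21}. First, Theorem~\ref{thm:hardness} holds with $\max v$ as the benchmark, because $\max v\leq\sumv v$. Second, Theorem~\ref{thm:upper} extends to items of either sign if $\max v$ is replaced by $\max_i\sum_g|v_i(g)|$. The only change in the proof is that the bound on the entries of a signature grows by $m$. One feature of the original reduction, which is not part of its theorem, is absent from ours: there, each item has positive value for at most three agents.

As \citet{CI21} observed, giving all items to an agent who values them most, and paying $\max v$ to everyone else, approximates \problem\ within $(n-1)\sumv v$. By Theorem~\ref{thm:hardness}, the exponent of $n$ in this guarantee cannot be lowered unless $\mathrm{P}=\mathrm{NP}$. We have not determined how large a factor of order $n^{o(1)}$ can be saved in polynomial time.

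\end{document}
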